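\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\kk}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\CG}{{\cal G}}
\newcommand{\CO}{{\cal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\ko}{\overline}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medbreak}
\newcommand{\Def}{\par\medskip\noindent{\bf Definition. }}
\newcommand{\Prob}{\par\medskip\noindent{\bf Problem. }}
\newcommand{\Step}[1]{\par\smallskip\noindent{\sl Step #1: }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\begin{document}
\title{\bf The Graph of Partitions is Universal}
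\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two partitions are adjacent if a one-dimensional torus orbit in the Hilbert
scheme of points in the plane joins their monomial ideals. We show that this
relation encodes all systems of polynomial equations. Given an affine scheme
$X$ of finite type over $\Z$, we construct two partitions which are adjacent
over a field exactly when $X$ has a point in that field. Up to nilpotents,
their edge scheme is the product of $X$, an affine space and a torus.
It follows that adjacency is NP-hard over every field, and that two fields
give the same graph if and only if they solve the same integer equations.
\end{abstract}

\section{Edges between partitions}\label{edges}

A partition of $n$ is the same thing as a monomial ideal of colength $n$ in
$\kk[x,y]$, where $\kk$ is a field. Its Young diagram consists of the monomials
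outside the ideal. These ideals are the torus fixed points on the Hilbert
scheme of $n$ points in the plane. Altmann and Sturmfels \cite{AS} used
Gr\"obner bases to record how they are joined by one-dimensional orbits.

\Def
The {\em graph of partitions} $\CG_\kk$ has as its vertices the monomial ideals
of finite colength in $\kk[x,y]$. Distinct vertices $M_1,M_2$ are
{\em adjacent} if some ideal of $\kk[x,y]$ has these two initial monomial
ideals and no others.
\medskip

The part of $\CG_\kk$ in colength $n$ is also called the $T$-graph of the
Hilbert scheme. Altmann and Sturmfels computed it for $n\le 13$, conjectured
that it does not depend on $\kk$, and asked for a combinatorial rule for its
edges. Hering and Maclagan \cite{HM} found an edge for $n=10$ which exists over
$\R$ but not over $\Q$. Building on work of Evain \cite{Ev1}, they also gave
necessary combinatorial conditions for an edge. Silversmith \cite{Si} described
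the edges between a rectangle and its transpose, and Maclagan and Silversmith
\cite{MSi} found a subgraph which is present over all infinite fields.
A description of all edges has remained open. We shall see that this problem
contains every system of polynomial equations.

We first set up the edge schemes of \cite{AS} over $\Z$. Let $R$ be a
commutative ring and $E$ a free $R$-module with a finite, totally ordered basis.
For a subset $B$ of the basis, write $E_B$ for its span.

\Def
A submodule $U\subseteq E$ has {\em lower type} $B$ if it is spanned by
elements $e+(\mbox{a combination of basis elements larger than }e)$, one for
each $e\in B$. The {\em upper type} is defined in the same way, with
``smaller'' in place of ``larger''. We say that $U$ has {\em type} $(B^-,B^+)$
if it has lower type $B^-$ and upper type $B^+$.
\medskip

If $U$ has lower or upper type $B$, then it projects isomorphically onto $E_B$.
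The preimages of the elements $e\in B$ form its {\em reduced} basis, which again
has the stated shape. This gives three facts.
\begin{itemize}
\item[(T1)] If $U\subseteq U'$ have the same lower type, or the same upper
type, then $U=U'$.
\item[(T2)] The only submodule of type $(B,B)$ is $E_B$.
\item[(T3)] If the upper type of $U$ contains an initial segment $C$ of the
basis, then $E_C\subseteq U$.
\end{itemize}

A {\em direction} is a primitive vector $c\in\Z^2$ with one positive and one
negative coordinate. It defines a grading of $R[x,y]$ by $\Z^2/\Z c$. We order
the monomials of each degree so that adding $c$ to the exponent makes a monomial
larger. For vertices $M_1,M_2$, the {\em edge scheme} $\Omega_c(M_1,M_2)$ has as
its $R$-points the homogeneous ideals $I\subseteq R[x,y]$ such that $I_d$ has
type $((M_1)_d,(M_2)_d)$ in every degree $d$. This is an affine scheme of finite
type over $\Z$, whose coordinates are the coefficients of the reduced bases.
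Over a field it is the scheme computed in \cite[Algorithm 5]{AS}.

Let $\sigma(M_1,M_2)\in\Z^2$ be the sum of the exponents of the monomials in
$M_2\setminus M_1$, minus the corresponding sum for $M_1\setminus M_2$.
The next lemma is contained in \cite{AS}.

\begin{lemma}\label{direction}
Distinct vertices $M_1,M_2$ are adjacent in $\CG_\kk$ if and only if
$\sigma(M_1,M_2)$ is a positive multiple of a direction $c$ and
$\Omega_c(M_1,M_2)$ has a $\kk$-point.
\end{lemma}

{\sl Proof: }
By \cite[Proposition 3]{AS}, they are adjacent if and only if
$\Omega_c(M_1,M_2)$ has a $\kk$-point for some direction $c$. Suppose that a
subspace $U$ has type $(B^-,B^+)$, and let $C$ be an initial segment. Then
$|B^+\cap C|$ is the dimension of $U\cap E_C$, and $|B^-\cap C|$ is the
dimension of the projection of $U$ to $E_C$. Hence the $i$-th element of $B^-$
is at most the $i$-th element of $B^+$. Summing over all degrees, we find that
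$\sigma(M_1,M_2)$ is a positive multiple of $c$.
\qed

A scheme is a {\em thickening} of $Z$ if it contains $Z$ as a closed subscheme
defined by a nilpotent ideal. The two schemes then have the same points in every
field. Here is our main result.

\begin{theorem}\label{main}
Fix a direction $c\ne\pm(1,-1)$. For every affine scheme $X$ of finite type
over $\Z$ there are two distinct monomial ideals $M_1,M_2$ in two variables, of
the same finite colength, with the following properties.
\begin{itemize}
\item[\rm(a)] The scheme $\Omega_c(M_1,M_2)$ is a thickening of
$X\times\A^g\times\Gm^h$ for some $g,h\ge0$.
\item[\rm(b)] For every field $\kk$, the vertices $M_1,M_2$ are adjacent in
$\CG_\kk$ if and only if $X(\kk)\neq\emptyset$.
\item[\rm(c)] The two Young diagrams can be computed in polynomial time from
equations for $X$.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{programs}--\ref{equations}. Part (a) is
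Murphy's law in the sense of Vakil \cite{Va}, up to nilpotents. It holds
although the ambient spaces are well behaved. Over a field,
$\Omega_c(M_1,M_2)$ is the intersection of two opposite Bia{\l}ynicki-Birula
cells, which are affine spaces, in a smooth irreducible projective variety
\cite{Ev2,MSm}. When that variety is a Grassmannian, the cells are opposite
Schubert cells, and their intersection is smooth.

Theorem \ref{main} determines how the graph depends on the field.

\begin{cor}\label{fields}
Let $\kk$ and $\LL$ be fields. Then $\CG_\kk$ is a subgraph of $\CG_\LL$ if and
only if every finite system of polynomial equations over $\Z$ which is solvable
in $\kk$ is solvable in $\LL$. In particular, $\CG_\R\neq\CG_\C$. Two
algebraically closed fields give the same graph if and only if they have the
same characteristic. Two fields which are algebraic over their prime fields give
the same graph if and only if they are isomorphic.
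\end{cor}

{\sl Proof: }
The first assertion combines Lemma \ref{direction} and Theorem \ref{main}(b).
The equation $t^2+1=0$ separates $\R$ from $\C$. The equations $p=0$, for $p$
prime, detect the characteristic. By the Nullstellensatz, solvability in an
algebraically closed field depends on nothing else.

Let $\kk,\LL$ be algebraic over their prime fields, with $\CG_\kk=\CG_\LL$.
Each finitely generated subfield of $\kk$ has a primitive element, so it has a
finite non-empty set of embeddings into $\LL$. By compactness, $\kk$ embeds into
$\LL$. Likewise $\LL$ embeds into $\kk$. These embeddings are isomorphisms,
since an endomorphism of an algebraic extension is surjective.
\qed

This answers the questions on the ground field in \cite[\S5]{AS}. Hering and
Maclagan \cite{HM} left open whether their necessary conditions are sufficient.
Those conditions do not involve the field. Hence, for $X=\Spec\F_2$, they are
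satisfied by two partitions which are not adjacent over $\C$. The next result
limits every other possible rule.

\begin{cor}\label{complexity}
Fix a field $\kk$. The following two problems reduce to each other in polynomial
time: deciding whether two given Young diagrams are adjacent in $\CG_\kk$, and
deciding whether a system of polynomial equations over $\Z$ is solvable in
$\kk$. In particular, adjacency is NP-hard over every field. It is NP-complete
over finite fields, and over $\R$ it is complete for the existential theory of
the reals.
\end{cor}

{\sl Proof: }
One reduction is Theorem \ref{main}. For the other, let $M_1\neq M_2$ have
colength $n$. We find the only possible $c$ from Lemma \ref{direction} and check
that the two Hilbert functions agree. Every $\kk$-point of $\Omega_c(M_1,M_2)$
contains $\langle x,y\rangle^n$, so we may compute modulo this ideal. Take the
coefficients of the two reduced bases as unknowns. We must require that the
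second basis, and the products of the first basis with $x$ and $y$, reduce to
zero modulo the first basis. These are polynomially many equations of degree at
most two.

Solvability is NP-hard over any field, because a Boolean variable is a solution
of $t(1-t)=0$, and a clause says that a product of factors $t$ or $1-t$
vanishes.
\qed

Over $\Q$, adjacency is thus equivalent to Hilbert's tenth problem for the
rationals. The undecidability of the latter has been announced in \cite{H10}.

Our proof follows the tradition of Mn\"ev's theorem \cite{Mn,LV}, in which
equations are encoded by points in the projective plane. Payne \cite{Pa} and
Schmiermann \cite{Sc} turned such configurations into multigraded modules in
more variables. In two variables that method yields only smooth schemes
\cite{Sc}. Here we use the two initial ideals to impose conditions on
{\em neighboring} points in a list. The main difficulty is to make two points
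pass each other, and it is overcome in Section \ref{crossings}.

\section{Programs}\label{programs}

We shall work with a list of vectors in three-dimensional space which changes
over time. Vectors may be inserted or deleted, and consecutive vectors may be
tested.

\Def
A {\em program} $\Pi$ has a set of {\em labels} $[r]=\{1,\dots,r\}$ with
$r\geq 6$, and a sequence of {\em lists} $A_1,\dots,A_m\subseteq[r]$. We put
$A_{m+1}:=A_m$ and require the following.
\begin{itemize}
\item Each list contains the two {\em frames} $\{1,2,3\}$ and $\{r-2,r-1,r\}$.
\item For each $s$, we have $A_s\subseteq A_{s+1}$ or $A_s\supseteq A_{s+1}$.
\item For each label $k$, the set $\{s: k\in A_s\}$ is a non-empty interval.
\end{itemize}
At each time $s$ with $A_s=A_{s+1}$, the program may carry one {\em test} on
consecutive elements $k_1<k_2<\cdots$ of $A_s$. This is either a
{\em basis test} $\{k_1,k_2,k_3\}$, or a {\em relation test}
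$[k_1,\dots,k_\rho]$ whose $\rho\ge2$ entries do not all lie in one frame.

\Def
A {\em run} of $\Pi$ over a ring $R$ consists of vectors $v_1,\dots,v_r\in R^3$
and, for each relation test, the coefficients of a relation
\begin{equation}\label{relation}
v_{k_\rho}\;=\;\gamma_1v_{k_1}+\dots+\gamma_{\rho-1}v_{k_{\rho-1}}
\qquad\mbox{with }\gamma_1\in R^*.
\end{equation}
We require that $v_1,v_2,v_3$ is the standard basis, that $v_{r-2},v_{r-1},v_r$
is a basis, and that $v_{k_1},v_{k_2},v_{k_3}$ is a basis for each basis test.
The runs form an affine scheme $\Run(\Pi)$ of finite type over $\Z$.

\begin{theorem}\label{simulate}
Fix a direction $c\neq\pm(1,-1)$. For each program $\Pi$ one can construct, in
time polynomial in $r$ and $m$, monomial ideals $M_1,M_2$ of the same finite
colength such that $\sigma(M_1,M_2)$ is a positive multiple of $c$ and
\[
\Omega_c(M_1,M_2)\;\simeq\;\Run(\Pi).
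\]
\end{theorem}

We pass through families of submodules of $E=R^r$. For a set $A\subseteq[r]$
with complement $\ko A$ and at least three elements, put
\[
\tau(A)\;:=\;\bigl(\,\ko A\cup\{\mbox{first three elements of }A\},\;\,
\ko A\cup\{\mbox{last three elements of }A\}\,\bigr).
\]
For $1\le s\le m$ and $0\le i\le 7$ we define a type
$\tau_{s,i}=(\tau^-_{s,i},\tau^+_{s,i})$ by
\[
\tau_{s,i}\;:=\;\left\{
\begin{array}{ll}
(\ko{A_s},\ko{A_s}) & \mbox{if } i=0,\\
\tau(A_s) & \mbox{if } i=1,2,3,4,\\
\tau(A_s\cap A_{s+1}) & \mbox{if } i=5,6,\\
([r],[r]) & \mbox{if $i=7$ and there is no test},\\
\tau(\{k\in A_s: k\ge k_1\}) & \mbox{if $i=7$, for a test }\{k_1,k_2,k_3\},\\
([r]\setminus\{k_\rho\},\,[r]\setminus\{k_1\}) &
\mbox{if $i=7$, for a test }[k_1,\dots,k_\rho].
\end{array}\right.
\]
A {\em diagram} for $\Pi$ is a family of submodules $U_{s,i}\subseteq R^r$ of
type $\tau_{s,i}$ which satisfy $U_{s,i}\subseteq U_{s,i+1}$ and
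$U_{s+1,i}\subseteq U_{s,i+5}$ whenever both sides are defined:
\begin{equation}\label{ladder}
\begin{array}{rcccccl}
U_{s,0}\subseteq\cdots\subseteq & U_{s,5} & \subseteq & U_{s,6} & \subseteq &
U_{s,7}\\
& \cup && \cup && \cup\\
& U_{s+1,0} & \subseteq & U_{s+1,1} & \subseteq & U_{s+1,2} &
\subseteq\cdots\subseteq U_{s+1,7}.
\end{array}
\end{equation}
The sets $\tau^-_{s,i}$ satisfy the same inclusions, and so do the sets
$\tau^+_{s,i}$. Indeed, both components of $\tau(A)$ grow when $A$ shrinks, and
a relation test has $k_\rho>3$ and $k_1<r-2$.

\begin{lemma}\label{diagrams}
Diagrams for $\Pi$ over $R$ are in bijection with runs of $\Pi$ over $R$,
naturally in $R$.
\end{lemma}

{\sl Proof of Theorem \ref{simulate}: }
Replacing $c$ by $-c$ exchanges $M_1$ and $M_2$, and we may also exchange $x$
and $y$. So we assume $c=(\beta,-\alpha)$ with $0<\alpha<\beta$ coprime. The
grading is $\deg x=\alpha$, $\deg y=\beta$. We shall place $r$ copies of the
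shape (\ref{ladder}) along the boundary of a Young diagram.

\Step{1} {\sl The boxes.}
Let $\nu:=6m+9$. For $0\le s\le m$, $-1\le i\le 8$ and $k\in[r]$ put
\[
\mu(s,i,k)\;:=\;x^{\,k\nu\beta-s}\;y^{\,(r+1-k)\nu\alpha+5s+i}.
\]
Raising $k$ by one adds $\nu c$ to the exponent. Since $\nu>5m+9$, monomials
with different $k$ do not divide each other. The degree of $\mu(s,i,k)$ is
\[
d(s,i)\;=\;d_0+(5\beta-\alpha)\,s+\beta\, i,\qquad
\mbox{where } d_0=(r+1)\nu\alpha\beta .
\]
We call $\mu(s,i,k)$ a {\em box} if $s\geq1$ and $0\le i\le 7$, and we call the
degrees of boxes {\em active}. The largest active degree is $d(m,7)$. We claim
that
\begin{equation}\label{distinct}
d(s,i)=d(s',i')\ \mbox{ and }\ 0\le i'\le 7\qquad\Longrightarrow\qquad
(s,i)=(s',i').
\end{equation}
The equality implies that $\beta$ divides $s-s'$. If $s\neq s'$, then
$|s-s'|\ge2$, and $(5\beta-\alpha)|s-s'|>8\beta\geq\beta|i-i'|$ gives a
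contradiction. This proves (\ref{distinct}).

\Step{2} {\sl Two monomial ideals enclosing the boxes.}
Let $D:=d(m,7)+2$ and
\[
J\;:=\;\langle\, x^D,\,y^D,\,\mu(s,0,k)\,\rangle\;\;\supseteq\;\;
J'\;:=\;\langle\, x^D,\,y^D,\,\mu(s,8,k),\,\mu(0,5,k)\,\rangle,
\]
where $1\le s\le m$ and $k\in[r]$. A multiple of $\mu(s,0,k)$ is either a
multiple of $\mu(0,5,k)$, or it equals $y^i\mu(s',0,k)$ with $1\le s'\le s$ and
$i\ge0$. So it is a box or lies in $J'$. No generator of $J'$ divides a box.
Hence the monomials in $J\setminus J'$ are exactly the boxes.

By (\ref{distinct}), the generators of $J'$ have inactive degrees. The same is
true for the socle monomials of $J$, that is, the monomials outside $J$ which
are maximal under divisibility. These are the monomials
$\operatorname{lcm}(f,f')/xy$ for consecutive members $f,f'$ of the sequence
\[
y^D,\;\mu(m,0,1),\dots,\mu(1,0,1),\;\mu(m,0,2),\dots,\mu(1,0,r),\;x^D .
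\]
Two members with the same $k$ give $\mu(s,-1,k)$, and (\ref{distinct}) applies.
The pair $\mu(1,0,k)$, $\mu(m,0,k+1)$ gives a monomial of degree
\[
d_0+\alpha(\nu\beta-m-1)+4\beta\;\geq\; d_0+(5m+12)\beta\;>\;d(m,7).
\]
The two pairs at the ends give degrees at least $D-1>d(m,7)$.

\Step{3} {\sl The edge scheme.}
By (\ref{distinct}), the part of $J/J'$ in degree $d(s,i)$ has the ordered basis
$\mu(s,i,1),\dots,\mu(s,i,r)$. We identify it with $R^r$. Multiplication by $y$
maps the part $(s,i)$ identically onto the part $(s,i+1)$, and multiplication by
$x$ maps it identically onto the part $(s-1,i+5)$. If there is no such part,
then the map is zero. Hence homogeneous ideals $I$ with
$J'\subseteq I\subseteq J$ correspond to families of submodules $U_{s,i}$
satisfying the inclusions (\ref{ladder}). Let $M_1$ and $M_2$ be the monomial
ideals given by the coordinate submodules on the sets $\tau^-_{s,i}$ and
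$\tau^+_{s,i}$, respectively. Comparing reduced bases, we see that an ideal
between $J'$ and $J$ lies in $\Omega_c(M_1,M_2)$ if and only if its family is a
diagram.

We must show that every $R$-point $I$ of $\Omega_c(M_1,M_2)$ lies between $J'$
and $J$. In an inactive degree $d$, the ideals $J',M_1,M_2,J$ agree, so (T2)
gives $I_d=J'_d=J_d$. Hence $I$ contains the generators of $J'$. Suppose that a
homogeneous $f\in I$ has a non-zero coefficient at a monomial outside $J$. After
multiplying $f$ by a monomial, we may assume that this is a socle monomial. Then
the degree $d$ of $f$ is inactive, which contradicts $I_d=J_d$.
Lemma \ref{diagrams} now gives $\Omega_c(M_1,M_2)\simeq\Run(\Pi)$.

The sets $\tau^-_{s,i}$ and $\tau^+_{s,i}$ have the same size. So $M_1$ and
$M_2$ have the same colength, which is at most $D^2=O(r^2m^2)$. The sum of the
elements of $\tau^+_{s,i}$ is at least that of $\tau^-_{s,i}$, and it is larger
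for $i=1$. Thus $\sigma(M_1,M_2)$ is a positive multiple of $c$.
\qed

{\sl Proof of Lemma \ref{diagrams}: }
Consider vectors $v_k\in R^3$ indexed by a set containing $A$. Let
$V_A\subseteq R^r$ be the direct sum of $E_{\ko A}$ and the row space of the
matrix $(v_k)_{k\in A}$. Then $V_A$ has the lower type in $\tau(A)$ if and only
if the first three columns of this matrix form a basis. The same holds for the
upper type and the last three columns.

Given a run, we put $U_{s,0}=E_{\ko{A_s}}$, $\,U_{s,1}=\dots=U_{s,4}=V_{A_s}$
and $U_{s,5}=U_{s,6}=V_{A_s\cap A_{s+1}}$. If there is no test at time $s$, then
$U_{s,7}=R^r$. For a basis test we take $U_{s,7}=V_{A'}$, where
$A'=\{k\in A_s:k\ge k_1\}$. For a relation (\ref{relation}) we take the
hyperplane $z_{k_\rho}=\sum_j\gamma_jz_{k_j}$. This is a diagram.

Conversely, let a diagram be given. By (T2) we have $U_{s,0}=E_{\ko{A_s}}$, and
by (T1) we have $U_{s,1}=\dots=U_{s,4}$ and $U_{s,5}=U_{s,6}$. The module
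$U_{s,1}$ contains $E_{\ko{A_s}}$ and has type $\tau(A_s)$. So it equals
$V_{A_s}$ for a unique matrix $(v_k)_{k\in A_s}$ which starts with the identity,
and the last three columns form a basis. The module $U_{s,5}$ contains both
$U_{s,1}$ and $U_{s+1,1}$, and by (T1) it equals the one with the shorter list.
Thus each row of the matrix for the longer list restricts to an element of the
row space for the shorter list. Its first three entries show that it restricts
to the corresponding row. Since each label lives for an interval of time, the
vector $v_k$ does not depend on $s$.

It remains to examine $H:=U_{s,7}\supseteq V_{A_s}$. For a basis test, (T3)
shows that $H$ contains the coordinate vectors with $k<k_1$. Hence
$H\supseteq V_{A'}$. These two modules have the same upper type, so they are
equal. The lower type of $H$ now says that $v_{k_1},v_{k_2},v_{k_3}$ is a basis.

For a relation test, the two types say that $H$ is defined by each of two
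equations
\[
z_{k_\rho}=\sum_{k<k_\rho}\lambda_kz_k\qquad\mbox{and}\qquad
z_{k_1}=\sum_{k>k_1}\lambda'_kz_k .
\]
These equations differ by a unit. So $\lambda_k=0$ for $k<k_1$, and
$\lambda_{k_1}$ is a unit. The inclusion $V_{A_s}\subseteq H$ says that
$\lambda_k=0$ for $k\notin A_s$ and that $v_{k_\rho}=\sum\lambda_kv_k$. This is
a relation (\ref{relation}). We have found a run, and the two constructions are
inverse to each other.
\qed

\section{Crossings}\label{crossings}

A program can be drawn in the plane, with the labels as disjoint wires. To
express arbitrary equations, we need to let two wires cross. This is a familiar
task in complexity theory; see \cite{Li} for Boolean formulas and \cite{DKMR}
for real equations. The usual algebraic solution passes from $(a,b)$ to $(b,a)$
by way of the sum $a+b$. It is not available to us, because a test cannot
prescribe the coefficients in (\ref{relation}). Our planar pictures are closer
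to the flag configurations of Casals and Zaslow \cite{CZ}.

We shall use a different principle. If two points both lie on each of two
lines, then the points coincide or the lines coincide. We add two projections
which ensure that the points coincide {\em if and only if} the lines do. Then
both must coincide.

From now on we denote labels and their vectors by the same letters. The test
$[v,v',v'']$ says that $v''\in R^*v+Rv'$, a condition which is symmetric in $v$
and $v''$. The following table describes a piece of a program, acting on four
consecutive entries $a,b,a_1,b_1$. To pass to the next row we first delete
labels and then insert labels. The tests of a row are made one at a time.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l}
 & \mbox{list} & \mbox{tests}\\ \hline
1 & u,a,b,a_1,b_1 & \{u,a,b\},\ [a,b,a_1],\ [b,a_1,b_1]\\
2 & u,a,u_1,b,a_1,b_1 & [u,a,u_1]\\
3 & u,a,b_2,u_1,b,a_1,b_1 & [b_2,u_1,b]\\
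4 & u,a,b_2,u_1,a_1,u_2,b_1 & [u_1,a_1,u_2]\\
5 & u,a,b_2,a_1,b_3,u_2,b_1 & [a,b_2,a_1],\ [b_2,a_1,b_3],\ [b_3,u_2,b_1]\\
6 & u,a,b_2,a_1,p,b_3,u_2,b_1 & [p,b_3,u_2]\\
7 & u,a,b_2,a_1,p,a_2,b_3,u_2,b_1 & [a_1,p,a_2]\\
8 & u,a,b_2,p,u_3,a_2,b_3,u_2,b_1 & [b_2,p,u_3]\\
9 & u,a,u_3,a_2,q,b_3,u_2,b_1 &
 [u,a,u_3],\ [a,u_3,a_2],\ \{u_3,a_2,q\},\ [a_2,q,b_3]\\
10 & u,a,u_3,q,u_2,b_1 & [u_3,q,u_2]\\
11 & a,q,b_1 & [a,q,b_1]
\end{array}
\]
Each label occurs in an interval of rows, and all lists are increasing for the
order
\[
u<a<b_2<u_1<b<a_1<p<u_3<a_2<q<b_3<u_2<b_1 .
\]

\begin{lemma}\label{gadget}
Let $Z$ be an affine scheme of finite type over $\Z$, and let $a,b$ be part of
a basis of $\CO(Z)^3$. Let $G$ be the scheme over $Z$ which parametrizes the
other eleven vectors and the coefficients of the relations, subject to all tests
in the table. Then $G$ is a thickening of a scheme
$G_0\simeq Z\times\A^4\times\Gm^{13}$, on which $a_1$ and $b_1$ are unit
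multiples of $a$ and $b$, respectively.
\end{lemma}

{\sl Proof: }
For an $\CO(Z)$-algebra $R$, let $G_0(R)$ consist of all choices of the eleven
vectors such that $u,a,b$ is a basis and
\begin{equation}\label{family}
\begin{array}{lll}
a_1,a_2\in R^*a,\qquad & u_1,u_2\in R^*u+Ra,\qquad & p\in R^*u_2+R^*b,\\[0.5ex]
b_1,b_2,b_3\in R^*b,\qquad & u_3\in R^*u_2, & q\in R^*a+R^*b.
\end{array}
\end{equation}
The vector $u$ ranges over $\A^2\times\Gm$. So $G_0\simeq Z\times\A^4\times
\Gm^{13}$, and $G_0$ is locally closed in the space of all choices of the
vectors.

These vectors pass all tests. This is clear for the two basis tests. In nine of
the relation tests, the outer vectors are unit multiples of each other. The
tests $[u,a,u_1]$, $[u_1,a_1,u_2]$ and $[u,a,u_3]$ hold because $u,u_1,u_2,u_3$
agree up to units modulo $a$. The tests $[p,b_3,u_2]$ and $[b_2,p,u_3]$ hold by
the form of $p$, and $[a_2,q,b_3]$ and $[a,q,b_1]$ hold by the form of $q$. In
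each relation test the first two vectors are part of a basis, so the
coefficients are unique. We obtain an immersion $G_0\to G$. It suffices to show
that every point of $G$ over a field satisfies (\ref{family}).

We regard non-zero vectors as points of the projective plane, and write $vw$
for the line through two distinct points. If $[v,v',v'']$ holds, then
$\det(v,v',w)$ and $\det(v'',v',w)$ differ by a unit, for every $w$. In
particular, if one of the pairs $v,v'$ and $v'',v'$ spans a line, then the other
spans the same line.

\Step{1} {\sl Four lines.}
Row 1 gives a line $\ell_1:=ab=ba_1=a_1b_1$ with $u\notin\ell_1$. Row~2 gives a
line $\ell_2:=ua=u_1a$ with $u_1\notin\ell_1$. By row 3, the point $b_2$ lies on
$bu_1$, and $b_2,u_1,a$ is a basis. By row 4, also $u_2,a_1,b_1$ is a basis. So
row 5 gives two more lines
\[
\ell_3:=ab_2=b_2a_1=a_1b_3\qquad\mbox{and}\qquad \ell_4:=u_2b_1=u_2b_3 .
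\]
The point $a_1$ lies on $\ell_1$ and $\ell_3$ but not on $\ell_4$. Therefore
\begin{equation}\label{meet}
\ell_1\cap\ell_4=b_1\qquad\mbox{and}\qquad\ell_3\cap\ell_4=b_3 .
\end{equation}

\Step{2} {\sl Two projections.}
Row 6 gives $\ell_4=pb_3$, so $p\notin\ell_3$. Thus $b_2,p,a$ is a basis, and
by row 8 so is $u_3,p,a$. Row 9 gives $\ell_2=au_3=u_3a_2$, so $p\notin\ell_2$.
By rows 7 and 8, projection from $p$ is a bijection
\[
\pi_p:\ell_3\to\ell_2,\qquad a\mapsto a,\quad a_1\mapsto a_2,\quad
b_2\mapsto u_3 .
\]
The basis test in row 9 says that $q\notin\ell_2$. Together with $[a_2,q,b_3]$
and $[u_3,q,u_2]$, it shows that $u_2,b_3,q$ is a basis, so $q\notin\ell_4$. By
rows 9--11, projection from $q$ is a bijection
\[
\pi_q:\ell_2\to\ell_4,\qquad a\mapsto b_1,\quad a_2\mapsto b_3,\quad
u_3\mapsto u_2 .
\]
Hence, as points of the plane, $a=a_1$ if and only if $b_1=b_3$.

\Step{3} {\sl The coincidences.}
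Suppose that $a\ne a_1$. Then $\ell_1=aa_1=\ell_3$, and (\ref{meet}) gives
$b_1=b_3$, a contradiction. So $a=a_1=a_2$ and $b_1=b_3$. It follows that
$\ell_3=a_1b_3=a_1b_1=\ell_1$, and that $b_2=\ell_1\cap bu_1=b$.

By row 4, the point $u_2$ lies on $u_1a_1=\ell_2$. It also lies on $\ell_4$, so
$\pi_q$ fixes it, and hence $u_3=u_2$. We have $p\neq u_2$ because
$p\notin\ell_2$. Now $b_2=\pi_p^{-1}(u_2)$ lies on $pu_2=\ell_4$, and
(\ref{meet}) gives $b=b_2=b_1=b_3$.

Finally, $u_1$ and $u_2$ lie on $\ell_2$ and differ from $a$. The point $p$ lies
on $\ell_4$ and differs from $u_2$ and $b$. By row 11, the point $q$ lies on
$ab_1=ab$. It differs from $a\in\ell_2$ and from $b\in\ell_4$. These are all the
conditions (\ref{family}).
\qed

\begin{ex}\label{nilpotent}
\rm
The thickening in Lemma \ref{gadget} is not trivial. Let $a,b,u$ be a basis
over $\kk[\varepsilon]/\langle\varepsilon^2\rangle$. All tests are passed by
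$u_1=u_2=u_3=u$, $\,b_1=b$ and
\[
a_1=a+\varepsilon b,\quad a_2=a-\varepsilon u,\quad b_2=b_3=b+\varepsilon u,
\quad p=u+b_2,\quad q=a+b .
\]
Here $a_1$ is not a multiple of $a$. Both the points $a,a_1$ and the lines
$\ell_1,\ell_3$ differ to first order, and the incidences between them see only
the product of the two differences.
\end{ex}

We continue a program by inserting labels between the frames, deleting such
labels, and making tests. In the total order, a new label is placed directly
after its left neighbor in the current list. If $\Pi'$ continues $\Pi$, then
there is a forgetful map $\Run(\Pi')\to\Run(\Pi)$. If $\Run(\Pi)$ is a
thickening of $Z$, then $\Run(\Pi')$ is a thickening of the preimage of $Z$.

\begin{cor}\label{swap}
Let $\Run(\Pi)$ be a thickening of $Z$. Let $a,b$ be neighbors in the last list
of $\Pi$, outside the frames, which are part of a basis of $\CO(Z)^3$. In a
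bounded number of steps, $\Pi$ can be continued to a program $\Pi'$ whose last
list has new entries $b',a'$ in place of $a,b$. The scheme $\Run(\Pi')$ is a
thickening of $Z\times\A^4\times\Gm^{15}$, on which $a'$ and $b'$ are unit
multiples of $a$ and $b$, respectively.
\end{cor}

{\sl Proof: }
Insert two labels to get $a,b,a_1,a'$, and test $[a_1,a']$. Insert two more to
get $a,b,a_1,b_1,b',a'$, and test $[b_1,b']$. Apply the table to the first four
entries, and then delete $a,q,b_1$. The preimage of $Z$ in $\Run(\Pi')$ is
$G\times\Gm^2$, and Lemma \ref{gadget} applies.
\qed

\section{Polynomial equations}\label{equations}

We can now carry out the constructions of von Staudt for sums and products.
Corollary \ref{swap} applies only to vectors which are independent for
{\em every} solution of our equations. We therefore keep the variables on the
line at infinity and compute in the affine plane. In this way no solutions are
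lost, even over the smallest fields.

\Def
A {\em point} is a vector $(\xi,\eta,1)$, abbreviated to $(\xi,\eta)$. A
{\em slope} is one of the vectors $\delta_t=(1,t,0)$ or $\delta_\infty=(0,1,0)$.
A program $\Pi$ {\em computes} an affine scheme $Y$ if the following hold.
\begin{itemize}
\item The scheme $\Run(\Pi)$ is a thickening of $Z=Y\times\A^g\times\Gm^h$ for
some $g,h$.
\item In a chosen basis of $\CO(Z)^3$, each entry of the last list outside the
frames is a unit multiple of a point or a slope with coordinates in $\CO(Y)$.
\end{itemize}

We omit the frames and the unit factors from the notation. A program which
computes $Y$ can be continued by the following operations, all of which keep the
chosen basis.
\begin{itemize}
\item[(O1)] {\em Delete an entry.} This does not change $Y$.
\item[(O2)] {\em Exchange two neighbors}, provided that they are a point and a
slope, or $\delta_t$ and $\delta_\infty$. Such a pair is completed to a basis by
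a coordinate vector. By Corollary \ref{swap}, the exchange does not change $Y$.
\item[(O3)] {\em Create a parameter.} Let $P,\delta$ be neighbors, a point and a
slope. Insert a label $v$ after them and test $[P,\delta,v]$. The two
coefficients are free in $\Gm\times\A^1$, and $v$ is a unit multiple of the point
$P+t\delta$, where $t$ is a new coordinate. So $Y$ is replaced by $Y\times\A^1$.
Applied to neighbors $\delta_{t'},\delta_\infty$, the same operation creates a
slope $\delta_t$ with a new coordinate $t$.
\item[(O4)] {\em Impose an equation.} Test $[P,\delta,Q]$ for consecutive
entries, where $P,Q$ are points and $\delta$ is a slope. Since $P,\delta$ is
part of a basis, $Q$ is a combination of them if and only if
$\det(P,\delta,Q)=0$. The coefficients are then unique, and the last coordinate
shows that the first one is a unit. So $Y$ is replaced by its closed subscheme
$\det(P,\delta,Q)=0$.
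\end{itemize}
By (O2), the sequence of points can be shuffled in any way with the sequence of
slopes. Hence, if $P,Q$ are consecutive in the sequence of points and $\delta$
is any slope in the list, we can make $P,\delta,Q$ consecutive. This gives one
more operation.
\begin{itemize}
\item[(O5)] {\em Intersect two lines.} Let $P,Q$ be consecutive points. Let
$\delta,\delta'$ be slopes in the list such that $\{\delta,\delta'\}$ is
$\{\delta_t,\delta_\infty\}$ or $\{\delta_0,\delta_1\}$. Create $P'=P+t'\delta$
between $P$ and $Q$ by (O3), and impose $\det(P',\delta',Q)=0$ by (O4). In this
equation the new coordinate $t'$ has coefficient $\pm1$, so $Y$ is unchanged. We
denote the new point by $(P,\delta\,|\,\delta',Q)$.
\end{itemize}

\begin{algo}\label{algo}
\rm (Input: equations for $X$. Output: a program which computes $X$.)
\end{algo}

\Step{1}
Write each equation as an equality of two polynomials with non-negative
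coefficients. Evaluate these from $0$, $1$ and the variables by additions and
multiplications, and introduce a variable for each intermediate result. This
presents $X$ by variables $t_1,\dots,t_N$ and equations
\[
\xi+\eta=\zeta\qquad\mbox{or}\qquad\xi\eta=\zeta,\qquad\mbox{where }
\xi,\eta,\zeta\in\{0,1,t_1,\dots,t_N\}.
\]

\Step{2}
Start with a list $v_1,\dots,v_9$ and make the six tests
$[v_i,v_{i+1},v_{i+2},v_{i+3}]$. The scheme of runs is $(\Gm\times\A^2)^6$, and
any three consecutive vectors form a basis. Insert $w$ and $w'$ with the tests
$[v_4,w,v_5]$ and $[v_5,w',v_6]$. In the relation $v_5=\gamma_1v_4+\gamma_2w$,
the coefficient $\gamma_2$ must be a unit too. So $w$ ranges over
$R^*v_4+R^*v_5$, and likewise $w'$ ranges over $R^*v_5+R^*v_6$. Choose the basis
$v_5,v_6,v_4$, suitably rescaled. Our program now computes $\Spec\Z$, with the
list
\[
O=(0,0),\quad O'=(1,0),\quad \delta_0,\quad\delta_1,\quad\delta_\infty .
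\]

\Step{3}
For $j=1,\dots,N$, create $\delta_{t_j}$ after $\delta_\infty$ by (O3), and
exchange it with $\delta_\infty$ by (O2). The program now computes $\A^N$.

\Step{4}
Treat the equations one by one. For each of them, use (O5) to construct the
points in the appropriate column below. Delete each point $P_j$ as soon as the
next one has been constructed.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\mbox{for }\xi+\eta=\zeta & \mbox{for }\xi\eta=\zeta\\ \hline
P_1=(O,\delta_\xi\,|\,\delta_\infty,O')=(1,\xi) &
P_1=(O,\delta_\xi\,|\,\delta_\infty,O')=(1,\xi)\\
P_2=(O,\delta_\infty\,|\,\delta_0,P_1)=(0,\xi) &
P_2=(O,\delta_1\,|\,\delta_0,P_1)=(\xi,\xi)\\
P_3=(P_2,\delta_\eta\,|\,\delta_\infty,O')=(1,\xi+\eta)\; &
P_3=(O,\delta_\eta\,|\,\delta_\infty,P_2)=(\xi,\xi\eta)\\
& P_4=(P_3,\delta_0\,|\,\delta_\infty,O')=(1,\xi\eta)
\end{array}
\]
After each row the sequence of points is $O,P_j,O'$, so (O5) is applicable in
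the next row. For the last point $P$, test $[O,\delta_\zeta,P]$ by (O4). This
imposes precisely the given equation. Then delete $P$.
\medskip

{\sl Proof of Theorem \ref{main}: }
Algorithm \ref{algo} produces a program $\Pi$ such that $\Run(\Pi)$ is a
thickening of $X\times\A^g\times\Gm^h$. Let $M_1,M_2$ be the ideals which
Theorem \ref{simulate} attaches to $\Pi$. This proves (a). The vector
$\sigma(M_1,M_2)$ is a positive multiple of $c$, so $M_1\neq M_2$, and (b)
follows from (a) and Lemma \ref{direction}. Step~1 takes polynomial time if we
use repeated doubling and squaring. Each variable costs a bounded number of
program steps, and each equation of Step 1 costs $O(N+1)$ steps. Hence $r$ and
$m$ are polynomially bounded, which proves (c).
\qed

\section{Remaining questions}\label{questions}

Theorem \ref{main} covers every direction but one. The exception is the
standard grading, where (\ref{distinct}) fails and different parts of a diagram
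fall into the same degree.

\Prob
Does Theorem \ref{main} hold for $c=(1,-1)$?
\medskip

We have no control over the nilpotents in our edge schemes, and
Example \ref{nilpotent} shows that our crossing creates some.

\Prob
Does every singularity of finite type over $\Z$ occur, up to smooth factors, on
an edge scheme in two variables with its natural scheme structure?
\medskip

Evain \cite{Ev1} studied when one cell meets the {\em closure} of another. An
edge between $M_1$ and $M_2$ implies such an incidence. Our argument does not
extend to closures, because the basis tests and the unit conditions may fail in
a limit.

\Prob
Can the incidence of cell closures be decided in polynomial time? Does it depend
on the characteristic?
\medskip

The partitions produced by our construction are large, even for the equation
$t^2+1=0$.

\Prob
What is the smallest $n$ for which two partitions of $n$ are adjacent over $\C$
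but not over $\R$? For which $n$ does the first edge scheme with a non-rational
component appear?

\end{document}
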